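\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[An elementary proof of the entropy formula]{An elementary proof of the entropy formula for piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the entropy formula of Alves and Pumari\~no for absolutely continuous invariant probability measures of piecewise expanding maps, in any dimension and with countably many branches. Apart from the Kolmogorov-Sinai Theorem, the proof needs only elementary measure theory: it uses no ergodic theorem, no martingale and no conditional expectation. The bounded distortion and quasi-Markovian assumptions play no role in it. We also shorten the proof of the companion inequality for arbitrary invariant measures, and recover the applications to continuity of entropy and to tent maps.
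\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entropy of a dynamical system is hard to compute from its definition, and so it is valuable to have an expression for it in terms of the derivative. For smooth diffeomorphisms with an absolutely continuous invariant measure, such an \emph{entropy formula} comes from the theorems of Ruelle~\cite{R78} and Pesin~\cite{P77}; see also Ma\~n\'e~\cite{M81}. For piecewise smooth interval maps it goes back to Rokhlin~\cite{R61}, Parry~\cite{P64} and Ledrappier~\cite{L81}. In higher dimensions, it was obtained in~\cite{DKU90} under an integral condition on the images of cylinders, and in~\cite{AOT06} for maps with full branches.

Alves and Pumari\~no~\cite{AP21} proved the formula for piecewise expanding maps with bounded distortion whose partition is \emph{quasi-Markovian}. Their proof combines the Shannon-McMillan-Breiman Theorem, Birkhoff's Ergodic Theorem, the ergodic decomposition, a distortion estimate, a covering argument inspired by~\cite{H91}, and the almost everywhere differentiation of measures. To check the quasi-Markovian property in examples, they use the hyperbolic times of~\cite{ABV00}.

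The shortest other route that we know goes through Rokhlin's formula, which gives the entropy of a map $\phi$ in terms of its Jacobian with respect to the invariant measure itself; see \cite[Theorem~9.7.3]{VO16} or \cite[Section~6]{OV06}. That formula is proved by martingale convergence and the computation of a conditional expectation. To pass to the usual Jacobian, one must then show that $\log\rho\circ\phi-\log\rho$ has zero integral, where $\rho$ is the invariant density. As $\log\rho$ need not be integrable, this takes a further lemma, such as \cite[Proposition~2.2]{LS82}. This route also avoids bounded distortion and the quasi-Markovian property, so we do not claim the removal of these assumptions as new. Our contribution is a proof which does without the tools of both routes.

Like the proof of Rokhlin's formula, ours starts from the ratio between the measures of a cylinder and of its shift. The difference is that we never need this ratio to converge. We shift by $n$ symbols at once, take logarithms and divide by $n$, so that bounded factors become negligible. It is then enough to know that the invariant measure and Lebesgue measure agree up to a bounded factor on most cylinders, which is immediate from absolute continuity. For Lebesgue measure, the ratio is an average of the Jacobian of $\phi^n$. The individual devices are classical: constants are absorbed by a high iterate in~\cite{R78}, the two measures of a cylinder are compared in~\cite{M81}, and the likelihood ratio bound~\eqref{eq.weights} below is the one used by Algoet and Cover~\cite{AC88}.

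\subsection{Piecewise expanding maps}
Let $m$ denote Lebesgue measure on a compact set $\Omega\subset\R^d$. We work with a measurable map $\phi:\Omega\to\Omega$ and a countable $m$ mod 0 partition $\cR$ of $\Omega$ into closed domains whose boundaries have zero Lebesgue measure. On the interior of each $R\in\cR$, the map $\phi$ is $C^1$ and has a $C^1$ extension to $R$. We call $\phi$ \emph{piecewise expanding} if its inverse branches are uniform contractions:
\begin{itemize}
\item[(P$_1$)] for some $0<\sigma<1$, we have $\|x-y\|\le\sigma\|\phi(x)-\phi(y)\|$ whenever $R\in\cR$ and $x,y\in\inte(R)$.
\end{itemize}
In particular, the Jacobian $J_\phi=|\det D\phi|$ is greater than one. The map has \emph{bounded distortion} if
\begin{itemize}
\item[(P$_2$)] for some $\Delta\ge0$, we have $\log J_\phi(x)-\log J_\phi(y)\le\Delta\|\phi(x)-\phi(y)\|$ whenever $R\in\cR$ and $x,y\in\inte(R)$.
\end{itemize}

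\begin{remark}\label{re.P1}
In~\cite{AP21}, condition (P$_1$) is written as $\|(D\phi)^{-1}\|\le\sigma$ and is used in the form above, both to see that cylinders shrink, at the start of Section~2 there, and in the proof of Lemma~2.1 there. We read it in the same way. The two forms agree when the branches have convex images, and the first one suffices for Theorem~\ref{th.formula} when $\cR$ is finite; see Remark~\ref{re.finite}. For infinitely many nonconvex images, neither the argument of~\cite{AP21} nor ours applies under the derivative bound alone.
\end{remark}

\subsection{Entropy formula}
The elements of $\cR^n=\bigvee_{j=0}^{n-1}\phi^{-j}\cR$ are called \emph{cylinders}, and $R^n(x)$ is the one containing $x$. Given an invariant probability measure $\mu$, we write $H_\mu(\mathcal P)=-\sum_{P\in\mathcal P}\mu(P)\log\mu(P)$ for the entropy of a partition $\mathcal P$, and $h_\mu(\phi)$ for the metric entropy of $\phi$.

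Following~\cite{AP21}, we call $\cR$ \emph{quasi-Markovian} for $\mu$ if every $\cR^n$ is a $\mu$ mod 0 partition and, for some $\eta>0$ and $\mu$ almost every $x$,
\begin{equation}\label{eq.QM}
m(\phi^n(R^n(x)))\ge\eta\quad\text{for infinitely many $n$.}
\end{equation}
If $\mu$ charges the boundary of some $R$, then $\phi$ and $J_\phi$ are understood there as given by the extension to $R$, so that (P$_1$) and (P$_2$) persist by continuity. The first statement is \cite[Theorem~A]{AP21}, in which $\mu$ may be singular.

\begin{maintheorem}\label{th.ineq}
Let $\mu$ be an invariant probability measure of a piecewise expanding map $\phi$ with bounded distortion. If $H_\mu(\cR)<\infty$ and $\cR$ is quasi-Markovian for $\mu$, then
$$h_\mu(\phi)\le\int\log J_\phi\,d\mu.$$
\end{maintheorem}

The main result is the entropy formula. Its proof is independent of Theorem~\ref{th.ineq}.

\begin{maintheorem}\label{th.formula}
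Let $\mu$ be an invariant probability measure of a piecewise expanding map $\phi$. If $H_\mu(\cR)<\infty$ and $\mu$ is absolutely continuous with respect to $m$, then
$$h_\mu(\phi)=\int\log J_\phi\,d\mu.$$
\end{maintheorem}

This contains Theorem~B, Theorem~C and Corollary~E of~\cite{AP21}, each of which reaches the same conclusion under additional hypotheses. We assume neither that $\mu$ is ergodic nor that $\log J_\phi$ is integrable. We prove Theorem~\ref{th.formula} in Section~\ref{se.formula} and Theorem~\ref{th.ineq} in Section~\ref{se.QM}.

\subsection{Continuity of entropy}
Consider next piecewise expanding maps $\phi_t:\Omega\to\Omega$ with partitions $\cR_t$, where $t$ ranges over a metric space. The following is \cite[Theorem~D]{AP21}, with the bound in $L^q(m)$ taken uniform in $t$, as it is in the proof given there.

\begin{maincorollary}\label{co.cont}
Let $\mu_t=\rho_t\,m$ be $\phi_t$-invariant probability measures with $H_{\mu_t}(\cR_t)<\infty$. Suppose that $t\mapsto\rho_t$ and $t\mapsto\log J_{\phi_t}$ are continuous in $L^1(m)$, and bounded in $L^p(m)$ and $L^q(m)$ respectively, where $1<p,q\le\infty$ and $1/p+1/q<1$. Then $t\mapsto h_{\mu_t}(\phi_t)$ is continuous.
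\end{maincorollary}

This is deduced from Theorem~\ref{th.formula} in Section~\ref{se.cont}.

\subsection{Tent maps}
The examples that motivated~\cite{AP21} act on the triangle with vertices $(0,0)$, $(1,1)$ and $(2,0)$ by
$$T_t(x,y)=t\,(u+y,\,u-y),\qquad u=\min\{x,2-x\}.$$
Both branches are similarities of ratio $\sqrt2\,t$. For $1/\sqrt2<t\le1$, Theorem~\ref{th.formula} therefore applies directly, and every absolutely continuous invariant probability measure of $T_t$ has entropy $\log(2t^2)$. Likewise, for the maps $x\mapsto t\min\{x,2-x\}$ of $[0,2]$ with $1<t\le2$, every such measure has entropy $\log t$. This gives the assertions about entropy in \cite[Theorems~G and~H]{AP21}. The existence, uniqueness and continuity of the measures themselves are separate questions, which we do not revisit.

\section{Entropy formula}\label{se.formula}

We begin with notation and two facts which will also serve in Section~\ref{se.QM}. Let $\mu$ be an invariant probability measure for which $\cR$ is a mod 0 partition with finite entropy. Put
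$$\mu_n(x)=\mu(R^n(x)),\qquad m_n(x)=m(R^n(x)),\qquad H_n=H_\mu(\cR^n)=-\int\log\mu_n\,d\mu,$$
and note that $H_n\le nH_1<\infty$. For a function $\psi\ge0$ set $A_n\psi=\frac1n\sum_{j=0}^{n-1}\psi\circ\phi^j$, which has the same $\mu$-integral as $\psi$. Writing $f=\log J_\phi\ge0$, we have $A_nf=\frac1n\log J_{\phi^n}$.

The Kolmogorov-Sinai Theorem states that $h_\mu(\phi)=\lim H_n/n$ whenever $H_1<\infty$ and the cylinders generate the Borel $\sigma$-algebra mod 0; see \cite[Section~9.2]{VO16}. They do generate it, because $\diam R^n(x)\le\sigma^n\diam\Omega$ by (P$_1$). The increments $H_{k+1}-H_k=H_\mu(\cR\mid\phi^{-1}\cR^k)$ are nonincreasing, since the partitions $\phi^{-1}\cR^k$ get finer. So they converge to their Ces\`aro limit:
\begin{equation}\label{eq.KS}
h_\mu(\phi)=\lim_{n\to\infty}\frac{H_n}n=\lim_{k\to\infty}(H_{k+1}-H_k).
\end{equation}
The second fact is that, for any weights $w:\cR^n\to[0,\infty)$,
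\begin{equation}\label{eq.weights}
\int\frac{w(R^n(x))}{\mu_n(x)}\,d\mu(x)\le\sum_{R\in\cR^n}w(R).
\end{equation}
Indeed, each cylinder $R$ with $\mu(R)>0$ contributes exactly $w(R)$ to the integral.

In the rest of this section $\mu$ is absolutely continuous, and so we may replace each $R\in\cR$ by its interior. The elements of $\cR^n$ are then disjoint open sets covering $\mu$ almost every point, and $\phi^n$ maps each of them diffeomorphically onto an open set.

\begin{lemma}\label{le.leb}
For each fixed $n\ge1$ and $\mu$ almost every $x$,
$$\lim_{k\to\infty}\frac{m_k(\phi^n(x))}{m_{n+k}(x)}=J_{\phi^n}(x).$$
\end{lemma}

\begin{proof}
The cylinders $R^k(\phi^n(x))$ shrink to $\phi^n(x)$, so for large $k$ they lie in the open set $\phi^n(R^n(x))$. For such $k$, the map $\phi^n$ sends $R^{n+k}(x)=R^n(x)\cap\phi^{-n}(R^k(\phi^n(x)))$ onto $R^k(\phi^n(x))$. By change of variables, the ratio is then the $m$-average of the continuous function $J_{\phi^n}$ over $R^{n+k}(x)$, and these sets shrink to $x$.
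\end{proof}

\begin{lemma}\label{le.tight}
Let $b_k=\log(\mu_k/m_k)$. For every $\varepsilon>0$ there is $K>0$ such that $\mu\{|b_k|>K\}\le\varepsilon$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Summing over the elements of $\cR^k$ that make up each set, we get
$$\mu\{b_k<-K\}\le e^{-K}m(\Omega)\quad\text{and}\quad m\{b_k>K\}\le e^{-K}.$$
By absolute continuity, the second set also has small $\mu$ measure for large $K$, uniformly in~$k$.
\end{proof}

By Lemma~\ref{le.leb}, for each $n$ we can choose $k=k(n)\ge n$ such that
$$E_n=\log\frac{m_k\circ\phi^n}{m_{n+k}}-\log J_{\phi^n}\quad\text{satisfies}\quad\mu\{|E_n|>1\}\le\frac1n.$$
With this $k$, define
$$X_n=\frac1n\log\frac{\mu_k\circ\phi^n}{\mu_{n+k}}\quad\text{and}\quad D_n=|X_n-A_nf|=\frac1n\,\bigl|E_n+b_k\circ\phi^n-b_{n+k}\bigr|.$$
Since $\mu$ is invariant, we have $X_n\ge0$ and $\int X_n\,d\mu=(H_{n+k}-H_k)/n$. Invariance and Lemma~\ref{le.tight} also show that $D_n\le(1+2K)/n$ outside a set of $\mu$ measure at most $1/n+2\varepsilon$. Thus $D_n\to0$ in measure. Using~\eqref{eq.KS}, we obtain for every $M>0$
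\begin{equation}\label{eq.limits}
\int X_n\,d\mu\to h_\mu(\phi)\quad\text{and}\quad\int\min\{D_n,M\}\,d\mu\to0,\quad\text{as $n\to\infty$.}
\end{equation}
Both halves of Theorem~\ref{th.formula} now follow by truncation at height $M$.

\subsection{Lower bound}
As $X_n\ge0$, we have
$$A_n(\min\{f,M\})\le\min\{A_nf,M\}\le X_n+\min\{D_n,M\}.$$
Integrating and using~\eqref{eq.limits} gives $\int\min\{f,M\}\,d\mu\le h_\mu(\phi)$. Letting $M\to\infty$, we get $\int f\,d\mu\le h_\mu(\phi)$.

\subsection{Upper bound}
We control the large values of $X_n$ by the function $g=-\log\mu_1$, which is integrable because $H_\mu(\cR)<\infty$. For $R_0,\dots,R_{n-1}\in\cR$ and $Q\in\cR^k$, give the cylinder
$$R_0\cap\phi^{-1}(R_1)\cap\dots\cap\phi^{-(n-1)}(R_{n-1})\cap\phi^{-n}(Q)\in\cR^{n+k}$$
the weight $\mu(R_0)\cdots\mu(R_{n-1})\mu(Q)$. These weights add up to at most one, so~\eqref{eq.weights} reads $\int e^{n(X_n-A_ng)}\,d\mu\le1$. Since $s^+=\max\{s,0\}\le e^s$, it follows that
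$$\int(X_n-A_ng)^+\,d\mu\le\frac1n.$$
Using $A_nf\ge0$ and the subadditivity of $s\mapsto s^+$, we also have
\begin{align*}
X_n&=\min\{X_n,M\}+(X_n-M)^+\\
&\le A_nf+\min\{D_n,M\}+(X_n-A_ng)^++A_n\bigl((g-M)^+\bigr).
\end{align*}
Integrating and using~\eqref{eq.limits} gives
$$h_\mu(\phi)\le\int f\,d\mu+\int(g-M)^+\,d\mu.$$
The last integral tends to zero as $M\to\infty$. This proves Theorem~\ref{th.formula}. \qed

\begin{remark}\label{re.finite}
The proof applies to any countable family of disjoint open sets, of full $\mu$ measure and finite entropy, on which $\phi$ is $C^1$ and satisfies (P$_1$). Suppose that $\cR$ is finite, that each branch extends to a $C^1$ map near its domain, and that we only know $\|(D\phi)^{-1}\|\le\sigma$. Given $\sigma<\sigma'<1$, uniform continuity of the derivative gives $\|x-y\|\le\sigma'\|\phi(x)-\phi(y)\|$ for all sufficiently close $x,y\in\inte(R)$. Intersecting the sets $\inte(R)$ with the open cubes of a fine grid then produces a finite family as above, and so Theorem~\ref{th.formula} still holds.
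\end{remark}

\section{Quasi-Markovian partitions}\label{se.QM}

Here we prove Theorem~\ref{th.ineq}. We keep the two limit theorems and the distortion estimate used in~\cite{AP21}. The covering argument and the ergodic decomposition are replaced by one application of the Borel-Cantelli Lemma, as in \cite[Lemma~1]{AC88}.

We may assume $f\in L^1(\mu)$, for otherwise there is nothing to prove. By Birkhoff's Ergodic Theorem, $A_nf$ converges $\mu$ almost everywhere to a function $\bar f$ with integral $\int f\,d\mu$. By the Shannon-McMillan-Breiman Theorem for partitions with finite entropy \cite[Theorem~9.3.1]{VO16}, $-\frac1n\log\mu_n$ converges $\mu$ almost everywhere to a function $\bar h$ with integral $\lim H_n/n=h_\mu(\phi)$. Neither statement requires ergodicity. It is enough to show that $\bar h\le\bar f$ almost everywhere.

By (P$_2$) and (P$_1$), for $y\in R^n(x)$ we have
$$\log\frac{J_{\phi^n}(y)}{J_{\phi^n}(x)}\le\Delta\sum_{j=1}^n\|\phi^j(y)-\phi^j(x)\|\le\frac{\Delta\diam\Omega}{1-\sigma}=:\log C.$$
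Taking $w=m$ in~\eqref{eq.weights} gives $\mu\{m_n>n^2\mu_n\}\le m(\Omega)/n^2$. Hence, by the Borel-Cantelli Lemma, $\mu$ almost every $x$ satisfies $m_n(x)\le n^2\mu_n(x)$ for all large $n$. Together with~\eqref{eq.QM}, this yields for $\mu$ almost every $x$ and infinitely many $n$
$$\eta\le m(\phi^n(R^n(x)))=\int_{R^n(x)}J_{\phi^n}\,dm\le Cn^2J_{\phi^n}(x)\,\mu_n(x).$$
Taking logarithms, dividing by $n$ and passing to the limit along these values of $n$, we get $0\le\bar f(x)-\bar h(x)$. \qed

\section{Continuity of entropy}\label{se.cont}

It remains to prove Corollary~\ref{co.cont}. By Theorem~\ref{th.formula}, we have $h_{\mu_t}(\phi_t)=\int F_t\,dm$ with $F_t=\rho_t\log J_{\phi_t}$. By H\"older's inequality, the functions $F_t$ are bounded in $L^r(m)$ for $1/r=1/p+1/q<1$, and hence uniformly integrable. If $t_n\to t$, then both factors of $F_{t_n}$ converge in measure, so $F_{t_n}\to F_t$ in measure. Uniform integrability then gives $\int F_{t_n}\,dm\to\int F_t\,dm$. \qed

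\end{document}
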